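\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.8cm]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\Ds}{\nabla^s}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\sy}{\mathrm{sym}}
\newcommand{\an}{\mathrm{anti}}

\title[Regularity of $L^p$-gradient harmonic maps]{A short regularity proof for $L^p$-gradient harmonic maps into spheres and $SO(N)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{58E20, 35B65, 35J60, 35R11}

\begin{document}

\begin{abstract}
Schikorra proved H\"older continuity for critical points of
\[
 \int_{\R^n}|\Ds v|^{\frac ns},\qquad 0<s<n,
\]
under the constraint that $v$ maps a domain into a sphere or into $SO(N)$. We give a short proof for both targets and all $s$. It uses no decay estimate on balls, and so has no nonlocal tails to control. Instead we cut $\Ds v$ along its level sets. This shows that $\Ds v$ is locally integrable to a power larger than $\frac ns$.
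\end{abstract}

\maketitle

\section{Introduction}
Let $0<s<n$, put $p:=\frac ns$, and let $\Omega\subset\R^n$ be open. The fractional gradient $\Ds$ is the Fourier multiplier with symbol $i\xi|\xi|^{s-1}$, and its scale invariant energy is
\[
 E_s(v):=\int_{\R^n}|\Ds v|^p .
\]
For $s=1$, the critical points with values in a sphere are the $n$-harmonic maps. Their regularity is due to H\'elein \cite{Hel} for $n=2$, and to Fuchs \cite{Fuchs} and Strzelecki \cite{Strz} for $n>2$. The fractional theory began with Da Lio and Rivi\`ere \cite{DR}, and was extended in \cite{Sn2,DS} to the energy $\int|(-\Delta)^{s/2}v|^p$. That energy does not reduce to $E_1$ when $s=1$ and $n>2$, which led Schikorra \cite{Sch} to study $E_s$. We reprove his two theorems, with a somewhat stronger conclusion.

\begin{theorem}\label{th:S}
Let $u:\R^n\to\R^N$ have finite energy $E_s$, with $u\in\Sph^{N-1}$ a.e.\ in $\Omega$. With $\pi(y):=y/|y|$, suppose that
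\begin{equation}\label{eq:crit}
 \frac{d}{d\varepsilon}\Big|_{\varepsilon=0}E_s\big(\pi(u+\varepsilon\psi)\big)=0
\end{equation}
for all $\psi\in C_c^\infty(\Omega,\R^N)$. Then $\Ds u\in L^{p+\delta}_{\rm loc}(\Omega)$ and $u\in C^{0,\alpha}(\Omega)$, where $\delta,\alpha>0$ depend only on $n,s,N$.
\end{theorem}

\begin{theorem}\label{th:SO}
Let $u:\R^n\to\R^{N\times N}$ have finite energy $E_s$, with $u\in SO(N)$ a.e.\ in $\Omega$. Suppose that \eqref{eq:crit} holds for all $\psi\in C_c^\infty(\Omega,\R^{N\times N})$, where $\pi$ is the nearest point projection onto $SO(N)$. Then the same conclusion holds.
\end{theorem}

As in \cite{Sch}, the variations leave $u$ unchanged outside $\Omega$, and $C^{0,\alpha}(\Omega)$ refers to interior regularity: $u$ is $\alpha$-H\"older continuous on compact subsets of $\Omega$.

The proof in \cite{Sch} is the only one we know for $E_s$ with general $s$. The later arguments in \cite{MS,KNS} concern Gagliardo energies with $s<1$, and \cite{DS2} concerns $(-\Delta)^{s/2}$. In \cite{Sch} one shows that the energy decays on small balls. Every operator involved is nonlocal, so every estimate has to be localized at every scale, with a series of tails. The tails must then be carried through hole filling and an iteration to a Morrey estimate.

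We omit all of this. The constraint is a linear condition on $G=\Ds u$, and the Euler--Lagrange equation is a linear condition on $F=|G|^{p-2}G$. The two operators expressing these conditions add up to the identity, except for a small error. By an elementary fact about $L^p$-spaces, Lemma~\ref{la:level}, this already forces $G\in L^{p+\delta}$. We localize only once, to an arbitrary fixed ball, and we use commutator estimates only in their global form.

Several ingredients are borrowed. The splitting into orthogonal and tangential parts by symmetric and antisymmetric matrices, and the two commutators that it produces, are taken from \cite{Sch}, which builds on \cite{Hel,DR,Sn2}. The commutator bounds are of a well-known type \cite{CRW,KPV,Li}. We prove them in the appendix, following the idea of \cite{Spot} to dominate commutators by Riesz potentials. Writing a coefficient as smooth plus small is familiar from equations with $VMO$ coefficients, cf.\ \cite{ISvmo}. We have not found Lemma~\ref{la:level} in the literature, but it is a relative of Gehring's lemma \cite{Geh}, of Milman's proof of that lemma by interpolation \cite{Mil}, and of the stability of the Hodge decomposition \cite{Iw,IS}. Higher integrability is obtained from Lipschitz-type truncations in \cite{Lew,Schif}, and for linear equations in $\Ds$ from a Gehring lemma with tails in \cite{ABES}. Our truncation is just multiplication by a characteristic function.

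Section~\ref{s:classical} explains the idea for $s=1$. Both theorems are proved in Section~\ref{s:goal}, from the lemmas of Sections~\ref{s:level}--\ref{s:tan}.

We write $\|\cdot\|_\rho$ for the $L^\rho$-norm, $\rho'$ for the dual exponent, and $\langle f,g\rangle:=\int f\cdot g$. The constants in $\lesssim$ depend only on $n,s,N$, while $C$ may also depend on $u$ and on other fixed functions. About the meaning of $E_s(u)<\infty$ we use only that $u$ is tempered, that $\Ds u\in L^p$, and that $\widehat{\Ds u}=i\xi|\xi|^{s-1}\hat u$ away from $\xi=0$. In particular $u$ may be unbounded outside $\Omega$.

We quote the maximal theorem, the Hardy--Littlewood--Sobolev inequality, Mikhlin's multiplier theorem, and the following properties of the Bessel potential spaces $H^{s,\rho}$, $1<\rho<\infty$; see \cite{Stein,Tri}. They are normed by $\|a\|_{s,\rho}:=\|a\|_\rho+\|\Ds a\|_\rho$ and are stable under multiplication by $C_c^\infty$. The space $C_c^\infty$ is dense in any finite intersection of them. Finally, $H^{s,\rho}\subset L^\ell$ if $\rho\le\ell<\infty$ and $\frac1\ell\ge\frac1\rho-\frac sn$, and $H^{s,\rho}\subset C^{0,\alpha}$ if $\alpha=s-\frac n\rho\in(0,1)$.

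\section{The idea for \texorpdfstring{$n$}{n}-harmonic maps into spheres}\label{s:classical}
This section is only motivation. Let $u$ be $n$-harmonic into $\Sph^{N-1}$, and to avoid cutoffs let its domain be a flat torus. Put $G=\nabla u$ and $F=|G|^{n-2}G$, and let $\Pi$ be the Hodge projection onto gradients. We know that
\[
 \Pi G=G,\qquad u\cdot G=0,\qquad \operatorname{div}(\omega u\cdot F)=0
\]
for each elementary antisymmetric matrix $\omega$. Hence the operators
\[
 Ag=g-\Pi g+u\,(u\cdot\Pi g),\qquad Bg=\sum_\omega\omega u\;\Pi(\omega u\cdot g)
\]
satisfy $AG=0$ and $B^*F=0$. By Lagrange's identity,
\[
 (A+B-\Id)g=\sum_\omega\omega u\,\big(\Pi(\omega u\cdot g)-\omega u\cdot\Pi g\big).
\]
Inside these commutators, write $u$ as a smooth map plus a map that is small in $W^{1,n}$. The smooth part improves integrability, so it can be moved into $A$. The other part has small operator norm.

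Now let $G^\lambda$ and $F^\lambda$ be the parts of $G$ and $F$ on $\{|G|>\lambda\}$. The energy $\langle F^\lambda,G^\lambda\rangle$ of this set is controlled by
\[
 \langle F^\lambda,AG^\lambda\rangle+\langle B^*F^\lambda,G^\lambda\rangle .
\]
The two equations allow us to replace $AG^\lambda$ by $-A(G-G^\lambda)$ and $B^*F^\lambda$ by $-B^*(F-F^\lambda)$, up to a harmless error. After that, large values are paired only with small values. We can therefore apply H\"older's inequality with exponents different from the natural ones, and this is the source of the gain.

\section{The goal: higher integrability}\label{s:goal}

\subsection*{The targets}
Both targets consist of matrices $y\in V:=\R^{N\times k}$ with $y^Ty=\Id$, where $k=1$ or $k=N$. In both cases $\pi(y)=y(y^Ty)^{-1/2}$ near the target. We give $V$ its Euclidean scalar product. There are finitely many $N\times N$ matrices $L_i$, each symmetric or antisymmetric, such that for $y$ in the target
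\begin{equation}\label{eq:frame}
 \sum_i L_iy\,(L_iy\cdot Y)=Y\quad\text{for all }Y\in V,\qquad\text{and}\quad L_iy\cdot y\ \text{ is independent of }y.
\end{equation}
For the sphere take the identity and the matrices $E_{jl}-E_{lj}$, $j<l$. Then \eqref{eq:frame} is the polarized form of Lagrange's identity $|Y|^2=(y\cdot Y)^2+\sum_{j<l}(y_lY_j-y_jY_l)^2$. For $SO(N)$ take an orthonormal basis of $\R^{N\times N}$ made of symmetric and antisymmetric matrices. Then the $L_iy$ are again an orthonormal basis, and $L_iy\cdot y=\operatorname{tr}L_i$. From now on the two targets are treated together.

\subsection*{The commutators}
Fix exponents $1<q<p<r<\infty$ by
\begin{equation}\label{eq:exp}
 t:=\tfrac12\min\{1,s,n-s\},\qquad \frac1q:=\frac1p+\frac t{3n},\qquad\frac1r:=\frac1p-\frac t{3n}.
\end{equation}
Let $\chi\in C_c^\infty(\{|\xi|<2\})$ be real, radial and equal to $1$ for $|\xi|\le1$. Let $S_j$ be the multiplier with symbol $\chi(2^{-j}\xi)$. For a field $g=(g_1,\dots,g_n)$ with components in $\R$ or in $V$, define
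\[
 \widehat{Jg}:=-i\,\frac{1-\chi(\xi)}{|\xi|^{s+1}}\sum_\beta\xi_\beta\,\widehat{g_\beta},\qquad \Pi:=\Ds J .
\]
Then $J\Ds=\Id-S_0$. By Mikhlin's theorem, $J:L^\rho\to H^{s,\rho}$ and $\Pi:L^\rho\to L^\rho$ are bounded for $1<\rho<\infty$. Set
\[
 H(a,b):=\Ds(ab)-a\Ds b-b\Ds a,\qquad [T,a]g:=T(ag)-a\,Tg .
\]
Two $V$-valued factors are always multiplied by the scalar product of $V$; thus $a\cdot g=(a\cdot g_\beta)_\beta$. Let $\X:=H^{s,p}\cap L^\infty$. The appendix proves the following three facts.
\begin{itemize}
\item[(C1)] For $a\in\X$ and $\rho\in\{q,p,r\}$,
\[
 \|H(a,b)\|_\rho\lesssim\|a\|_{s,p}\|b\|_{s,\rho},\qquad \|[\Pi,a]g\|_\rho\lesssim\|a\|_{s,p}\|g\|_\rho .
\]
\item[(C2)] For $a\in C_c^\infty$, the operators $H(a,\cdot)$ and $[\Ds,a]$ are bounded from $H^{s,q}$ to $L^p$ and from $H^{s,p}$ to $L^r$, and $[\Pi,a]$ is bounded from $L^p$ to $L^r$.
\item[(C3)] For $a,b\in\X$ and $\varphi\in C_c^\infty$, we have $\|ab\|_\X\lesssim\|a\|_\X\|b\|_\X$ and $\|a\varphi\|_{s,q}\lesssim\|a\|_\X\|\varphi\|_{s,q}$.
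\end{itemize}

\subsection*{The cutoff}
Fix any ball $U=\{|x-x_0|<R\}\Subset\Omega$. Let $\eta:=\exp(-1/(R^2-|x-x_0|^2))$ in $U$ and $\eta:=0$ elsewhere, so that both $\eta$ and $\eta^{p-1}$ are smooth. Choose $\zeta\in C_c^\infty(\Omega,[0,1])$ with $\zeta=1$ on an open set $U'\supset\overline U$. Put
\[
 w:=\zeta u,\qquad e_i:=L_iw,\qquad v:=\eta u,\qquad G:=\eta\Ds u,\qquad F:=|G|^{p-2}G .
\]
Since $u=S_0u+J\Ds u$ and $S_0u$ is smooth, $w$ and $v$ belong to $\X$. Moreover,
\begin{equation}\label{eq:pseudo}
 \Ds u-\Ds w\quad\text{is bounded on }U .
\end{equation}
Indeed, this difference equals $S_0(\Ds u-\Ds w)+\Ds(\Id-S_0)(u-w)$. The first term is smooth. The second is smooth in $U'$, where $u-w=0$, because the kernel of $\Ds(\Id-S_0)$ agrees with a Schwartz function outside any neighbourhood of the origin. From \eqref{eq:pseudo} and (C2) we get
\begin{equation}\label{eq:Gv}
 G-\Ds v=\eta(\Ds u-\Ds w)-[\Ds,\eta]w\in L^p\cap L^r(\R^n).
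\end{equation}

\begin{lemma}\label{la:goal}
There is $\delta\in(0,r-p)$, depending only on $n,s,N$, such that $G\in L^{p+\delta}$.
\end{lemma}

\begin{proof}[Proof of Theorems~\ref{th:S} and~\ref{th:SO}]
By Lemma~\ref{la:goal} and \eqref{eq:Gv}, $\eta u\in H^{s,p+\delta}\subset C^{0,\alpha}$, where $\alpha=s-\frac n{p+\delta}\in(0,\frac t3)$. Both conclusions follow, since $\eta>0$ in $U$ and $U\Subset\Omega$ is arbitrary.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{la:goal}]
Let $\varepsilon_0\in(0,1)$. By density there are $z_i\in\X$ with
\[
 \|z_i\|_{s,p}\le\varepsilon_0,\qquad e_i-z_i\in C_c^\infty .
\]
For $g\in L^q(U,V^n)$, extended by zero, define on $U$
\begin{align*}
 Ag&:=g-\Pi g+\sum_{\sy}e_i\Big(e_i\cdot\Pi g+\tfrac12H(z_i,Jg)\Big)-\sum_{\an}e_i\,[\Pi,e_i-z_i]g,\\
 Bg&:=\sum_{\an}\Big(e_i\,\Pi(e_i\cdot g)+H\big(z_i,J(e_i\cdot g)\big)\Big).
\end{align*}
The sums run over those $i$ for which $L_i$ is symmetric, respectively antisymmetric. By \eqref{eq:frame} we have $\Pi g=\sum_ie_i(e_i\cdot\Pi g)$ on $U$, and so
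\[
 (A+B-\Id)g=\tfrac12\sum_{\sy}e_i\,H(z_i,Jg)+\sum_{\an}\Big(e_i\,[\Pi,z_i]g+H\big(z_i,J(e_i\cdot g)\big)\Big).
\]
As $|e_i|\lesssim1$, (C1) gives $\|A+B-\Id\|\lesssim\varepsilon_0$ and $\|B\|\lesssim1$ on $L^q(U)$, $L^p(U)$ and $L^r(U)$. Hence also $\|A\|\lesssim1$. Fix $\varepsilon_0$ so that $\|A+B-\Id\|\le\frac12$. Lemmas~\ref{la:orth} and~\ref{la:tan} below show that $AG\in L^r(U)$ and $|\langle F,Bg\rangle|\le C\|g\|_q$. Now Lemma~\ref{la:level} applies.
\end{proof}

\section{Estimates on level sets}\label{s:level}

\begin{lemma}\label{la:level}
Let $1<q<p<r<\infty$ and let $U$ have finite measure. Let $A,B$ be linear operators of norm at most $\Gamma$ on each of $L^q$, $L^p$, $L^r(U,\R^d)$, with $\|A+B-\Id\|_{L^p\to L^p}\le\frac12$. Suppose that $G\in L^p$ and $F=|G|^{p-2}G$ satisfy
\[
 \|AG\|_r\le C,\qquad |\langle F,Bg\rangle|\le C\|g\|_q\quad\text{for all }g\in L^p .
\]
Then $G\in L^{p+\delta}$ for some $\delta\in(0,r-p)$ depending only on $p,q,r,\Gamma$.
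\end{lemma}

\begin{proof}
For $\lambda\ge1$ write $G=G^\lambda+G_\lambda$ and $F=F^\lambda+F_\lambda$. The upper index denotes the part on $\{|G|>\lambda\}$, the lower one the part on $\{|G|\le\lambda\}$. Put
\[
 \Phi(\lambda):=\int_{|G|>\lambda}|G|^p=\langle F^\lambda,G^\lambda\rangle=\|F^\lambda\|_{p'}\|G^\lambda\|_p .
\]
By the assumptions,
\begin{align*}
 \tfrac12\Phi(\lambda)&\le\langle F^\lambda,(A+B)G^\lambda\rangle
 =\langle F^\lambda,AG-AG_\lambda\rangle+\langle F-F_\lambda,BG^\lambda\rangle\\
 &\le\|F^\lambda\|_{r'}\big(C+\Gamma\|G_\lambda\|_r\big)+\big(C+\Gamma\|F_\lambda\|_{q'}\big)\|G^\lambda\|_q .
\end{align*}
To these four products apply Young's inequality in the form
\[
 ab\le\lambda^{p-(p-1)\rho'}a^{\rho'}+\lambda^{p-\rho}b^{\rho},
\]
with $\rho=r$ for the first two and $\rho=q$ for the last two. Each resulting integral has the form $\int|G|^p(|G|/\lambda)^{\ell-p}$. Either it is taken over $\{|G|>\lambda\}$ and $\ell\in\{(p-1)r',q\}$ is less than $p$, or it is taken over $\{|G|\le\lambda\}$ and $\ell\in\{r,(p-1)q'\}$ is greater than $p$. Let $\theta>0$ be the least of the four numbers $|\ell-p|$, and set $f:=(|G|/\lambda)^\theta$. We obtain
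\begin{equation}\label{eq:level}
 \Phi(\lambda)\le(4+8\Gamma)\,T(\lambda)+C\lambda^{-\theta},\qquad T(\lambda):=\int|G|^p\min\{f,1/f\}.
\end{equation}

To turn this into a differential inequality, consider the $C^1$ function
\[
 \Psi(\lambda):=\int|G|^p\frac f{1+f}.
\]
It satisfies $\frac12\Phi\le\Psi\le\Phi+T$ and
\[
 -\lambda\Psi'(\lambda)=\theta\int|G|^p\frac f{(1+f)^2}\ge\frac\theta4\,T(\lambda).
\]
With $\gamma:=\theta/(20+32\Gamma)$, \eqref{eq:level} therefore gives $\gamma\Psi+\lambda\Psi'\le C\lambda^{-\theta}$, that is,
\[
 (\lambda^\gamma\Psi)'\le C\lambda^{\gamma-\theta-1}.
\]
The right-hand side is integrable on $[1,\infty)$, so $\Phi\le2\Psi\le C\lambda^{-\gamma}$. For $\delta:=\gamma/2$, Fubini's theorem yields
\[
 \int|G|^{p+\delta}\le\|G\|_p^p+\delta\int_1^\infty\lambda^{\delta-1}\Phi(\lambda)\,d\lambda<\infty.\qedhere
\]
\end{proof}

\section{The orthogonal part}\label{s:orth}
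We return to the notation of Section~\ref{s:goal}. The condition on $G$ comes from the constraint alone.

\begin{lemma}\label{la:orth}
$AG\in L^r(U)$.
\end{lemma}

\begin{proof}
Write $\equiv$ for equality modulo $L^r(\R^n)$. By \eqref{eq:Gv}, and since $S_0v$ is a Schwartz function,
\[
 JG-v=J(G-\Ds v)-S_0v\in H^{s,r}.
\]
Together with \eqref{eq:Gv} and \eqref{eq:pseudo} this shows that
\[
 \Pi G\equiv\Ds v\equiv G\equiv\eta\Ds w .
\]
In particular $G-\Pi G\equiv0$. Also $[\Pi,e_i-z_i]G\equiv0$ by (C2).

It remains to treat the terms with symmetric $L_i$. For these, $v\cdot\Ds e_i=e_i\cdot\eta\Ds w$. By (C2) and then (C1), $H(e_i,v)\equiv H(z_i,v)\equiv H(z_i,JG)$. Finally, $e_i\cdot v$ is a constant multiple of $\eta$ by \eqref{eq:frame}. Hence
\[
 0\equiv\Ds(e_i\cdot v)=e_i\cdot\Ds v+v\cdot\Ds e_i+H(e_i,v)\equiv2\,e_i\cdot\Pi G+H(z_i,JG).
\]
As the $e_i$ are bounded, every term of $AG$ lies in $L^r$.
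\end{proof}

\section{The tangential part}\label{s:tan}

\begin{lemma}\label{la:tan}
$|\langle F,Bg\rangle|\le C\|g\|_q$ for all $g\in L^p(U,V^n)$.
\end{lemma}

\begin{proof}
Let $F_0:=|\Ds u|^{p-2}\Ds u$ and $\mu:=\eta^{p-1}$, so that $F=\mu F_0$. Fix an antisymmetric $L_i$ and $\varphi\in C_c^\infty(\R^n)$. We first derive the Euler--Lagrange equation in the form
\begin{equation}\label{eq:EL}
 \langle F_0,\Ds(\mu\varphi e_i)\rangle=0 .
\end{equation}
For $\psi\in C_c^\infty(U',V)$, the variation in \eqref{eq:crit} differs from $u$ by
\[
 (w+\varepsilon\psi)\big(\Id+\varepsilon(w^T\psi+\psi^Tw)+\varepsilon^2\psi^T\psi\big)^{-1/2}-w .
\]
By (C3) and the binomial series, this is $\varepsilon P\psi+O(\varepsilon^2)$ in $\X$, where $P\psi:=\psi-\frac12w(w^T\psi+\psi^Tw)$. So $\langle F_0,\Ds P\psi\rangle=0$. Let $\psi$ run through the mollifications of $\mu\varphi e_i$. Then $P\psi$ is bounded in $\X$ and converges in $L^p$, hence weakly in $H^{s,p}$, to $P(\mu\varphi e_i)$. This limit equals $\mu\varphi e_i$, because $L_i+L_i^T=0$. Thus \eqref{eq:EL} holds.

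Now pair $F$ with the identity
\[
 e_i\Ds\varphi+H(z_i,\varphi)=\Ds(\varphi e_i)-\varphi L_i\Ds w-H(e_i-z_i,\varphi).
\]
Using \eqref{eq:EL} for the first term on the right, and the pointwise identity $F\cdot L_i\Ds u=0$ for the second, we find
\begin{align*}
 \langle F,e_i\Ds\varphi+H(z_i,\varphi)\rangle
 ={}&-\langle F_0,[\Ds,\mu](\varphi e_i)\rangle+\langle F,\varphi L_i(\Ds u-\Ds w)\rangle\\
 &-\langle F,H(e_i-z_i,\varphi)\rangle .
\end{align*}
Since $F_0,F\in L^{p'}$, each term on the right is bounded by $C\|\varphi\|_{s,q}$. For the first and third this follows from (C2) and (C3). For the second it follows from \eqref{eq:pseudo} and $H^{s,q}\subset L^p$. By density and (C1),
\[
 |\langle F,e_i\Ds\varphi+H(z_i,\varphi)\rangle|\le C\|\varphi\|_{s,q}\qquad\text{for all }\varphi\in H^{s,q}\cap H^{s,p}.
\]
Take $\varphi=J(e_i\cdot g)$ and sum over $i$.
\end{proof}

\appendix
\section{Commutator estimates}
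Let $\Lambda:=(-\Delta)^{1/2}$, let $I_t=\Lambda^{-t}$ be the Riesz potential, and let $M$ be the maximal operator. Recall $t,q,r$ from \eqref{eq:exp}.

\begin{lemma}\label{la:comm}
Suppose that $\frac1\rho,\frac1\sigma,\frac1\tau\in(\frac{s-t}n,1-\frac tn)$ and $\frac1\rho=\frac1\sigma+\frac1\tau-\frac1p$. Then for Schwartz functions, with constants depending also on the exponents,
\[
 \|H(a,b)\|_\rho\lesssim\|a\|_{s,\tau}\|b\|_{s,\sigma},\qquad\|[\Pi,a]g\|_\rho\lesssim\|a\|_{s,\tau}\|g\|_\sigma .
\]
\end{lemma}

\begin{proof}
Put $\frac1\ell:=\frac1\tau-\frac{s-t}n$ and $\frac1m:=\frac1\sigma-\frac tn$. These numbers are positive and add up to $\frac1\rho$. With $a^*:=MM\Lambda^ta$, the maximal theorem and the Hardy--Littlewood--Sobolev inequality give
\begin{equation}\label{eq:HLS}
 \|a^*\|_\ell\lesssim\|a\|_{s,\tau},\qquad\|I_tf\|_m\lesssim\|f\|_\sigma .
\end{equation}
For fixed $x\ne y$, the function $Q(x'):=|x'|^{t-n}\min\{1,|x-y|/|x'|\}$ is radially decreasing, and $\int Q\lesssim|x-y|^t$ because $0<t<1$. Moreover,
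\[
 \big||x-x'|^{t-n}-|y-x'|^{t-n}\big|\lesssim Q(x-x')+Q(y-x'),
\]
by the mean value theorem if $|x-x'|\ge2|x-y|$, and trivially otherwise. Hence $|I_tf(x)-I_tf(y)|\lesssim|x-y|^t(Mf(x)+Mf(y))$. Taking $f=\Lambda^ta$ and $f=S_j\Lambda^ta$, we get for all $j\in\Z$
\begin{equation}\label{eq:diff}
 |a(x)-a(y)|+|S_ja(x)-S_ja(y)|\lesssim|x-y|^t\big(a^*(x)+a^*(y)\big).
\end{equation}

Up to a constant matrix, $\Pi$ is a singular integral with kernel $O(|x-y|^{-n})$. So \eqref{eq:diff} gives
\[
 |[\Pi,a]g|\lesssim a^*\,I_t|g|+I_t(a^*|g|).
\]
The second claim follows from \eqref{eq:HLS}, H\"older's inequality, and Hardy--Littlewood--Sobolev once more, as $\frac1\ell+\frac1\sigma=\frac1\rho+\frac tn<1$.

For the first claim let $b_j:=S_jb-S_{j-1}b$, and define $a_j$ likewise. Pointwise, $H(S_ja,S_jb)$ tends to $H(a,b)$ as $j\to\infty$ and to $0$ as $j\to-\infty$. Therefore
\[
 H(a,b)=\sum_{j\in\Z}\big(H(S_ja,b_j)+H(S_{j-1}b,a_j)\big).
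\]
The hypotheses are symmetric in $\sigma$ and $\tau$, so the following estimate of the first terms applies to the second terms as well.

The functions $S_ja$, $b_j$ and their product have spectrum in $\{|\xi|\le2^{j+2}\}$. On them $\Ds$ agrees with $\Ds S_{j+2}$, whose kernel is $K_j(x)=2^{j(n+s)}K_0(2^jx)$. As $K_0$ is the fractional gradient of a Schwartz function, $|K_0(x)|\lesssim(1+|x|)^{-n-s}$ and $\int K_0=0$. Thus, by \eqref{eq:diff},
\begin{align*}
 |H(S_ja,b_j)(x)|&=\Big|\int K_j(x-y)\big(S_ja(y)-S_ja(x)\big)\big(b_j(y)-b_j(x)\big)\,dy\Big|\\
 &\lesssim\int P_j(x-y)\big(a^*(x)+a^*(y)\big)\big(d_j(x)+d_j(y)\big)\,dy,
\end{align*}
where $P_j(x):=2^{jn}(1+2^j|x|)^{t-s-n}$ and $d_j:=2^{j(s-t)}|b_j|$. Since $t<s$, we have $P_j*|f|\lesssim Mf$. Also $2^{js}b_j=2^{jn}\phi(2^j\cdot)*\Lambda^sb$ for a fixed Schwartz function $\phi$, and $\sum_j2^{j(n-t)}|\phi(2^jx)|\lesssim|x|^{t-n}$. Hence $\sum_jd_j\lesssim I_t|\Lambda^sb|$. Multiplying out the four terms, we obtain for $0\le h\in L^{\rho'}$
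\begin{align*}
 \int h\sum_j|H(S_ja,b_j)|&\lesssim\int\big(ha^*+h\,Ma^*+M(ha^*)+a^*Mh\big)\,I_t|\Lambda^sb|\\
 &\lesssim\|h\|_{\rho'}\,\|a^*\|_\ell\,\big\|I_t|\Lambda^sb|\big\|_m .
\end{align*}
Duality and \eqref{eq:HLS} finish the proof.
\end{proof}

\begin{proof}[Proof of \textup{(C1)--(C3)}]
Let $\rho,\sigma\in\{q,p,r\}$ and $\frac1\tau:=\frac1p+\frac1\rho-\frac1\sigma$. All three reciprocals are within $\frac{2t}{3n}$ of $\frac sn$, and $s\le n-2t$, so Lemma~\ref{la:comm} applies. Its estimates extend by density. The formulas defining the commutators are preserved, since by Sobolev embedding each of their terms converges in the sense of distributions.

The case $\rho=\sigma$, $\tau=p$ is (C1). The cases $(\sigma,\rho)=(q,p)$ and $(p,r)$ give (C2); for $[\Ds,a]b=H(a,b)+b\Ds a$ use also $H^{s,q}\subset L^p$ and $H^{s,p}\subset L^r$. Finally, (C3) follows from (C1) and $\Ds(ab)=a\Ds b+b\Ds a+H(a,b)$, using for its second part
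\[
 \|\varphi\Ds a\|_q\le\|\varphi\|_{3n/t}\,\|\Ds a\|_p\lesssim\|\varphi\|_{s,q}\,\|a\|_{s,p}.\qedhere
\]
\end{proof}

\end{document}
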